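\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{pro}[defn]{Proposition}
\newtheorem{exa}[defn]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}_{\mathcal{H}}}
\newcommand{\cF}{\mathcal{F}^X}
\newcommand{\uc}{\underline{c}}

\begin{document}
\title{\textbf{A short proof of the non-existence theorem for linear BSDEs driven by Gaussian processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bender and Viitasaari that a linear backward stochastic differential equation driven by a Gaussian non-martingale with an indefinite Wiener integral has no mild solution for some square integrable terminal condition. The proof tests the equation against one sequence of Wick exponentials and applies the uniform boundedness principle. We also find that non-existence is generic, and that it occurs for an explicit bounded terminal condition.
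\end{abstract}

\section{Introduction}

This paper is concerned with the linear backward stochastic differential equation (BSDE)
\begin{equation}\label{eq:BSDE}
\ud Y_t=(a(t)Y_t+G_t)\,\ud\gamma(t)+Z\,\ud\uc(t)+Z\,\ud^\diamond X_t,\quad 0\le t\le T,\qquad Y_T=\xi.
\end{equation}
Here $X$ is a centered Gaussian process, the coefficients $a,\gamma,\uc$ are deterministic, $G$ is adapted, and the stochastic integral is of Skorokhod type. Bender and Viitasaari \cite[Theorem 3.4]{BV} proved that, if $X$ has an indefinite Wiener integral and is not a martingale, then no choice of coefficients makes \eqref{eq:BSDE} solvable for all square integrable $\xi$. Their theorem applies to every fractional Brownian motion other than Brownian motion. Our purpose is to prove it, under the same assumptions and for the same notion of solution, by a short elementary argument.

For fractional Brownian motion, linear BSDEs were linked in \cite{BHOS} to the quasi-conditional expectation of Hu and \O ksendal \cite{HO}. Existence results are available when the terminal condition is a function of $X_T$ or of a suitable Wiener integral, see e.g.\ \cite{B05,HP,B14,KD}. In the opposite direction, Bender and Elliott \cite{BE} found, for Hurst parameter $H>1/2$, a square integrable random variable without a square integrable quasi-conditional expectation. The proof in \cite{BV}, which is the only proof of the general theorem known to us, extends their construction. It introduces a shifted quasi-conditional expectation and represents $Y$ by it. It then identifies this operator on the first chaos with an oblique projection, shows that the projection has norm larger than one, and describes the domain of the operator by chaos expansions. Finally, it exhibits a chaos series outside of the domain.

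We keep one idea from \cite{BV}: the terms involving $Z$ disappear when the equation is tested against suitable Wick exponentials, and an ordinary differential equation remains (Proposition 4.9 and the proof of Theorem 3.8 there). All the other steps are replaced by the following observation. If $X$ is not a martingale, then there are a time $r$ and multiples $\varphi_n$ of such Wick exponentials with
$$
\|\varphi_n\|\to\infty,\qquad \big\|\E[\varphi_n|\cF_r]\big\|=1,
$$
where the norms are taken in $L^2$. Since $Y_r$ is $\cF_r$-measurable, the sequence $\E[Y_r\varphi_n]$ is bounded. Solvability for every $\xi$ would therefore make $(\varphi_n)$ weakly bounded, contrary to the uniform boundedness principle. No chaos expansion and no theory of quasi-conditional expectation is needed. Restricting the growth of an $S$-transform by the Cauchy--Schwarz inequality, as we do here, is a familiar device in white noise analysis, cp.\ \cite{PS}.

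The paper is organized as follows. Section 2 fixes the notation and recalls the integrals, and Section 3 contains the definition of a mild solution and the statements. The complete proof of the non-existence theorem is in Section 4. Section 5 is a supplement, not needed for that proof, in which the same test functions yield a bounded counterexample.

\section{$\cH$-Skorokhod integration}

In this section, we recall the framework of \cite[Section 2]{BV}. Only definitions are taken from there. We identify deterministic integrands with their Wiener integrals, so that everything is expressed in the first chaos.

Let $(X_t)_{t\in[0,T]}$ be a measurable centered Gaussian process on a complete probability space $(\Omega,\mathcal F,P)$, with $X_0=0$ and natural filtration $(\cF_t)$. We write $\|\cdot\|$ for the norm of $L^2_X=L^2(\Omega,\cF_T,P)$. The \emph{first chaos} $H_X$ is the closed linear span of the $X_t$ in $L^2_X$. The functions
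$$
\underline h(t)=\E[hX_t],\qquad h\in H_X,
$$
form the \emph{Cameron--Martin space} of $X$. For $h\in H_X$ and $\eta\in L^2_X$, the \emph{Wick exponential} and the \emph{$S$-transform} are
$$
e^{\diamond h}=\exp\big(h-\tfrac12\|h\|^2\big),\qquad (S\eta)(h)=\E[\eta\, e^{\diamond h}].
$$
The Laplace transform of the normal distribution gives
\begin{equation}\label{eq:wick}
\E[e^{\diamond h}]=1,\qquad \E[e^{\diamond h}e^{\diamond g}]=e^{\E[hg]}.
\end{equation}
In particular, $h\mapsto e^{\diamond h}$ is continuous from $H_X$ to $L^2_X$, and so $S\eta$ is continuous.

Let $\cH$ be a Hilbert space in which the indicators $\1_{(0,t]}$, $t\in[0,T]$, are total. Denote by $\cA$ the set of those $h\in H_X$ for which there is a (necessarily unique) continuous linear functional $\ell_h$ on $\cH$ with
$$
\ell_h(\1_{(0,t]})=\underline h(t),\qquad t\in[0,T].
$$
In the terminology of \cite{BV}, $h\in\cA$ means that $\cH$ is a space of integrands for $\underline h$, and $\ell_h=\int_0^T\cdot\;\ud^{\cH}\underline h$. The space $\cH$ is called \emph{appropriate for $X$} if $\cA$ is dense in $H_X$. It satisfies \emph{condition} (I$_\cH$) if, for each $r\in[0,T]$, there is a bounded linear operator $\I_r$ on $\cH$ with $\I_r\1_{(0,t]}=\1_{(0,t\wedge r]}$ for all $t$. We put $\I_{(t,T]}=\I_T-\I_t$.

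For $Z\in L^2_X\otimes\cH$, let $(SZ)(h)=\E[e^{\diamond h}Z]\in\cH$. Bounded linear maps defined on $\cH$ act on the second factor of $L^2_X\otimes\cH$, and hence commute with $S$.

\begin{defn}\label{def:integral}
Let $\cH$ be appropriate for $X$ and satisfy (I$_\cH$), and let $Z\in L^2_X\otimes\cH$. The \emph{$\cH$-Skorokhod integral} $\int_t^TZ\,\ud^{\diamond_\cH}X$ is the element of $L^2_X$, if there is one, whose $S$-transform at every $h\in\cA$ equals $\ell_h\big(\I_{(t,T]}(SZ)(h)\big)$. For $c\in\cA$, we set $\int_t^TZ\,\ud^\cH\uc=\ell_c(\I_{(t,T]}Z)$.
\end{defn}

\begin{defn}
The process $X$ \emph{has an indefinite Wiener integral} if, for each $r\in[0,T]$, there is a bounded linear operator $P_r$ on $H_X$ with $P_rX_t=X_{t\wedge r}$ for all $t$.
\end{defn}

This is Definition 2.6 of \cite{BV}, transported by the isometry $\1_{(0,t]}\mapsto X_t$. We write $g^r=P_r^*g$ for $g\in H_X$. Then $g\mapsto g^r$ is continuous, and
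\begin{equation}\label{eq:stop}
\E[g^rX_t]=\E[gX_{t\wedge r}],\qquad t\in[0,T].
\end{equation}

\section{Linear BSDEs and discussion of main results}

The standing assumptions on the coefficients of \eqref{eq:BSDE} are those of \cite{BV}. The function $\uc$ is the Cameron--Martin function of some $c\in H_X$, and $\gamma$ is continuous and of bounded variation, with total variation $|\gamma|$. The function $a$ is measurable, the process $G$ is measurable and adapted, and
$$
\int_0^T|a(s)|\,\ud|\gamma|(s)<\infty,\qquad \Big\|\int_0^T|G_s|\,\ud|\gamma|(s)\Big\|<\infty.
$$

\begin{defn}
A \emph{mild solution} to \eqref{eq:BSDE} with terminal condition $\xi\in L^2_X$ is a triplet $(Y,Z,\cH)$ with the following properties:
\begin{enumerate}
\item $\cH$ is appropriate for $X$, satisfies (I$_\cH$), and $c\in\cA$;
\item $Y$ is measurable and adapted, and the random variables $Y_t$, $t\in[0,T]$, and $\int_0^T|a(s)Y_s|\,\ud|\gamma|(s)$ are square integrable;
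\item $Z\in L^2_X\otimes\cH$, and $\int_t^TZ\,\ud^{\diamond_\cH}X$ exists for all $t\in[0,T]$;
\item for all $t\in[0,T]$, almost surely,
\begin{equation}\label{eq:mild}
Y_t=\xi-\int_t^T(a(s)Y_s+G_s)\,\ud\gamma(s)-\int_t^TZ\,\ud^\cH\uc-\int_t^TZ\,\ud^{\diamond_\cH}X.
\end{equation}
\end{enumerate}
\end{defn}

Note that $\cH$ is part of the solution and may depend on $\xi$, and that no adaptedness is required of $Z$. Our main result is the following. Its first assertion is Theorem 3.4 of \cite{BV}.

\begin{thm}\label{thm:main}
Let $X$ be a non-martingale with an indefinite Wiener integral, and let $a,\gamma,\uc,G$ satisfy the standing assumptions. Then \eqref{eq:BSDE} has no mild solution for some $\xi\in L^2_X$. In fact, there is no mild solution for any $\xi$ in a dense $G_\delta$-subset of $L^2_X$.
\end{thm}

The equation enters the proof only through the next identity, in which neither $Z$ nor $\cH$ appears. It is a variant of the representation of $Y$ in \cite[Theorem 3.8]{BV}, and we prove it directly from the definitions. Put
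$$
A(t)=\exp\Big(\int_t^Ta(s)\,\ud\gamma(s)\Big),\qquad \Gamma_t=\int_t^TA(s)G_s\,\ud\gamma(s).
$$
Since $A$ is bounded, $\Gamma_t\in L^2_X$.

\begin{pro}\label{pro:identity}
Let $X$ have an indefinite Wiener integral, and let $(Y,Z,\cH)$ be a mild solution with terminal condition $\xi$. Then, for all $r\in[0,T]$ and $g\in H_X$,
\begin{equation}\label{eq:identity}
\E\big[(\xi-\Gamma_r)\,e^{\diamond(g^r-c)}\big]=A(r)\,\E\big[Y_r\,e^{\diamond(g^r-c)}\big].
\end{equation}
\end{pro}

\section{On the $S$-transform of a mild solution}

In this section, we prove Proposition \ref{pro:identity} and Theorem \ref{thm:main}.

\begin{proof}[Proof of Proposition \ref{pro:identity}]
Both sides of \eqref{eq:identity} are continuous in $g$, so we may assume that $g\in\cA$. Let $h=g^r-c$. By \eqref{eq:stop}, the continuous linear functional $\ell_g\circ\I_r-\ell_c$ maps $\1_{(0,t]}$ to $\underline g(t\wedge r)-\uc(t)=\underline h(t)$. Hence $h\in\cA$ and $\ell_c+\ell_h=\ell_g\circ\I_r$.

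For $t\ge r$, the operator $\I_r\I_{(t,T]}$ vanishes on the indicators, and thus on $\cH$. By Definition \ref{def:integral}, the $S$-transforms at $h$ of the last two integrals in \eqref{eq:mild} therefore add up to
$$
(\ell_c+\ell_h)\big(\I_{(t,T]}(SZ)(h)\big)=\ell_g\big(\I_r\I_{(t,T]}(SZ)(h)\big)=0.
$$
Write $y(t)=\E[Y_te^{\diamond h}]$ and $q(t)=\E[G_te^{\diamond h}]$, the latter being defined $|\gamma|$-almost everywhere. The integrability assumptions and the Cauchy--Schwarz inequality allow us to apply Fubini's theorem in \eqref{eq:mild}, which gives
$$
y(t)=(S\xi)(h)-\int_t^T\big(a(s)y(s)+q(s)\big)\,\ud\gamma(s),\qquad r\le t\le T.
$$
As $\ud A=-aA\,\ud\gamma$, the product rule for continuous functions of bounded variation yields $\ud(Ay)=Aq\,\ud\gamma$ on $[r,T]$. Consequently,
$$
(S\xi)(h)-A(r)y(r)=\int_r^TA(s)q(s)\,\ud\gamma(s)=(S\Gamma_r)(h),
$$
which is \eqref{eq:identity}.
\end{proof}

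We use the uniform boundedness principle in the following form \cite[Theorem 5.8]{R}: if $(\Lambda_n)$ are continuous linear functionals on a Banach space whose norms are unbounded, then $\sup_n|\Lambda_nx|=\infty$ for all $x$ in a dense $G_\delta$-set.

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are times $r<u$ such that
\begin{equation}\label{eq:rho}
\rho:=\E[X_r(X_u-X_r)]\ne0.
\end{equation}
Otherwise $\E[X_sX_t]=\E[X_s^2]$ for all $s\le t$, so the increments of $X$ are uncorrelated with the past, hence independent of it, and $X$ is a martingale.

For $\lambda\in\mathbb R$, define $h_\lambda,w_\lambda\in H_X$ by
\begin{equation}\label{eq:test}
h_\lambda=(\lambda X_r+c)^r-c,\qquad w_\lambda=h_\lambda-\lambda X_r.
\end{equation}
By \eqref{eq:stop},
$$
\E[w_\lambda X_t]=-\E\big[(\lambda X_r+c)(X_t-X_{t\wedge r})\big].
$$
For $t\le r$ this is zero, so the Gaussian variable $w_\lambda$ is independent of $\cF_r$. For $t=u$ it equals $-\lambda\rho-\E[c(X_u-X_r)]$, so $\|w_\lambda\|\to\infty$ as $\lambda\to\infty$.

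For $n\in\mathbb N$, let
$$
U_n=\frac{e^{\diamond nX_r}}{\|e^{\diamond nX_r}\|},\qquad \varphi_n=U_n\,e^{\diamond w_n}.
$$
Then $\varphi_n$ is a constant multiple of $e^{\diamond h_n}$, and $U_n$ is $\cF_r$-measurable with norm one. By independence and \eqref{eq:wick},
$$
\E[\varphi_n|\cF_r]=U_n,\qquad \|\varphi_n\|=e^{\|w_n\|^2/2}\to\infty.
$$
Suppose that there is a mild solution with terminal condition $\xi$. Then \eqref{eq:identity} with $g=nX_r+c$ and the $\cF_r$-measurability of $Y_r$ give, for every $n$,
$$
\big|\E[(\xi-\Gamma_r)\varphi_n]\big|=A(r)\big|\E[Y_r\varphi_n]\big|=A(r)\big|\E[Y_rU_n]\big|\le A(r)\|Y_r\|.
$$
However, by the uniform boundedness principle, $\sup_n|\E[\eta\varphi_n]|=\infty$ for all $\eta$ in a dense $G_\delta$-set $D\subset L^2_X$. Thus, no $\xi\in\Gamma_r+D$ admits a mild solution.
\end{proof}

\section{On bounded terminal conditions}

In this section, we show that an indicator function can serve as a counterexample. With $r<u$ as in \eqref{eq:rho}, let
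$$
N=X_r-\theta(X_u-X_r),\qquad \theta=\rho/\|X_u-X_r\|^2.
$$
Then $P_rN=X_r\neq0$. Hence $N\ne0$, and $\sigma=\|N\|$ and $\tau=\|X_r\|$ satisfy
$$
0<\sigma^2=\tau^2-\theta\rho<\tau^2.
$$
Gaussian variables whose variance increases under $P_r$ were used in \cite{BE} and \cite[Theorem 4.11]{BV} to disprove Jensen's inequality for quasi-conditional expectation, and $N$ is modelled on them.

\begin{thm}\label{thm:bounded}
Under the assumptions of Theorem \ref{thm:main}, at least one of the terminal conditions $0$ and $\1_{\{N>0\}}$ admits no mild solution. If $G=0$, then $\1_{\{N>0\}}$ admits none.
\end{thm}

\begin{proof}
Suppose that both admit a mild solution, or that $G=0$ and $\1_{\{N>0\}}$ admits one. In the first case we subtract the two identities \eqref{eq:identity}, and in the second case we have $\Gamma_r=0$. Either way, there is an $\cF_r$-measurable $\eta\in L^2_X$ such that, with $h_\lambda$ from \eqref{eq:test},
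$$
\E\big[\1_{\{N>0\}}e^{\diamond h_\lambda}\big]=\E\big[\eta\,e^{\diamond h_\lambda}\big]=\E\big[\eta\,e^{\diamond\lambda X_r}\big],\qquad\lambda\in\mathbb R.
$$
The last equality holds because $w_\lambda$ is independent of $\cF_r$. By \eqref{eq:wick}, under the measure $e^{\diamond h_\lambda}\ud P$ the variable $N$ is normal with variance $\sigma^2$ and mean
$$
\E[Nh_\lambda]=\E[(P_rN)(\lambda X_r+c)]-\E[Nc]=\lambda\tau^2+b,\qquad b:=\E[(X_r-N)c].
$$
So the left-hand side is the standard normal distribution function evaluated at $(\lambda\tau^2+b)/\sigma$. Differentiating in $\lambda$, we obtain
$$
\frac{\tau^2}{\sigma\sqrt{2\pi}}\exp\Big(-\frac{(\lambda\tau^2+b)^2}{2\sigma^2}\Big)=e^{-\lambda^2\tau^2/2}\,\E\big[\eta\,(X_r-\lambda\tau^2)\,e^{\lambda X_r}\big].
$$
Since $\eta$ is square integrable and $X_r$ is Gaussian, both sides are entire functions of $\lambda$. We may thus put $\lambda=iy$ with $y>0$ and take absolute values:
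$$
\frac{\tau^2}{\sigma\sqrt{2\pi}}\exp\Big(\frac{y^2\tau^4-b^2}{2\sigma^2}\Big)\le\|\eta\|\,(\tau+y\tau^2)\,e^{y^2\tau^2/2}.
$$
This fails for large $y$, because $\sigma<\tau$.
\end{proof}

\begin{exa}
Let $X$ be a fractional Brownian motion with Hurst parameter $H\in(0,1)\setminus\{\frac12\}$. It has an indefinite Wiener integral by \cite[Theorem 5.2]{BV}. The choice $r=T/2$, $u=T$ gives $\theta=2^{2H-1}-1\ne0$. Hence, if $G=0$, then \eqref{eq:BSDE} with
$$
\xi=\1_{\{X_{T/2}>(1-2^{1-2H})X_T\}}
$$
has no mild solution, whatever the coefficients $a$, $\gamma$, and $\uc$.
\end{exa}

\begin{thebibliography}{10}

\bibitem{B05} C.~Bender. Explicit solutions of a class of linear fractional BSDEs. \emph{Systems Control Lett.}, 54:671--680, 2005.

\bibitem{B14} C.~Bender. Backward SDEs driven by Gaussian processes. \emph{Stochastic Process. Appl.}, 124:2892--2916, 2014.

\bibitem{BE} C.~Bender and R.~J. Elliott. On the Clark--Ocone theorem for fractional Brownian motions with Hurst parameter bigger than a half. \emph{Stoch. Stoch. Rep.}, 75:391--405, 2003.

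\bibitem{BV} C.~Bender and L.~Viitasaari. A general non-existence result for linear BSDEs driven by Gaussian processes. \emph{Stochastic Process. Appl.}, 127:1204--1233, 2017. Statements are numbered as in arXiv:1509.02257.

\bibitem{BHOS} F.~Biagini, Y.~Hu, B.~\O ksendal, and A.~Sulem. A stochastic maximum principle for processes driven by fractional Brownian motion. \emph{Stochastic Process. Appl.}, 100:233--253, 2002.

\bibitem{HO} Y.~Hu and B.~\O ksendal. Fractional white noise calculus and applications to finance. \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.}, 6:1--32, 2003.

\bibitem{HP} Y.~Hu and S.~Peng. Backward stochastic differential equation driven by fractional Brownian motion. \emph{SIAM J. Control Optim.}, 48:1675--1700, 2009.

\bibitem{KD} H.~Knani and M.~Dozzi. Linear backward stochastic differential equations with Gaussian Volterra processes. \emph{Mod. Stoch. Theory Appl.}, 7:415--433, 2020.

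\bibitem{PS} J.~Potthoff and L.~Streit. A characterization of Hida distributions. \emph{J. Funct. Anal.}, 101:212--229, 1991.

\bibitem{R} W.~Rudin. \emph{Real and Complex Analysis}. McGraw-Hill, New York, third edition, 1987.

\end{thebibliography}
\end{document}
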